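\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}

\begin{document}
\title{Signatures of twistor deformations of the nilpotent cone}
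\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deforming the twistor space of the nilpotent cone of a simple Lie algebra produces the pseudo-hyperk\"ahler manifolds $M(s)$ of D'Amorim Santa-Cruz. We prove that, unless the rank is two, every $M(s)$ has components of all the signatures allowed by its dimension. In rank two the same holds whenever the discriminant of $s$ is nonzero. We also determine exactly when $M(s)$ has an indefinite component, confirming an expectation of Bielawski and Foscolo. The main tool is a gluing construction for twistor lines along chains of nilpotent orbits.
\end{abstract}

\maketitle

\section{Introduction}

The twistor correspondence \cite{HKLR} recovers a hyperk\"ahler metric from holomorphic data, but it does not control the signature. A twistor space can contain several families of real twistor lines, and the metric may be definite on one family and indefinite on another. In this paper we determine which signatures occur for the twistor spaces built from regular adjoint orbits.

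Let $G$ be a compact simple Lie group with Lie algebra $\g$, rank $r$ and $n$ positive roots. Let $\pi\colon\g^\C\to\C^r$ be given by real generators of the ring of invariant polynomials, of degrees $d_1,\dots,d_r$. For a real section $s$ of $\bigoplus_i\OO(2d_i)\to\PP^1$, the regular elements of $\pi^{-1}(s)\subset\g^\C\otimes\OO(2)$ form a twistor space. D'Amorim Santa-Cruz \cite{SC} introduced its manifold $M(s)$ of real twistor lines. This is a pseudo-hyperk\"ahler manifold of dimension $4n$, so each of its components has signature $(4p,4q)$ with $p+q=n$. For special $s$, one component gives the metrics of Kronheimer, Biquard and Kovalev \cite{Kr,Kr2,Biq,Kov}. For $s=0$ this is Kronheimer's metric on the regular part of the nilpotent cone.

Bielawski and Foscolo \cite[Theorem A]{BF} proved that $M(s)$ always has a positive definite and a negative definite component. For $G=\mathrm{SU}(3)$ and generic $s$ they also found an indefinite component, and they expected the same for every simple group other than $\mathrm{SU}(2)$. We know of no later result on this question. Their deformation theory has been developed by Kotani \cite{Kot} for definite metrics on crepant resolutions, and indefinite metrics on spaces of curves of higher degree are studied in \cite{BZ}.

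We show that, apart from rank two, all signatures occur for all $s$. Write $\Delta(s)\in H^0(\PP^1;\OO(4n))$ for the discriminant of $s$. It is nonzero if and only if the generic fibre of the twistor space is a semisimple orbit.

\begin{mtheorem}\label{thm:A}
Let $G$ be a compact simple Lie group of rank different from two. For every real section $s$ and all $p,q\geq0$ with $p+q=n$, the manifold $M(s)$ has a component of signature $(4p,4q)$. If $G$ has rank two, the same holds for every $s$ with $\Delta(s)\neq0$.
\end{mtheorem}

The hypothesis in rank two cannot simply be dropped. This is part of our second result, which gives a complete answer to the question of Bielawski and Foscolo.

\begin{mtheorem}\label{thm:B}
Let $G$ be a compact simple Lie group. Then $M(s)$ has no indefinite component if and only if either $\g=\Lie{su}(2)$, or $\g=\Lie{su}(3)$ and $s=0$. For $\g=\Lie{su}(3)$ and $s\neq0$ all four signatures occur.
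\end{mtheorem}

The only signatures that we leave undecided arise when $\Delta(s)=0$: they are $q=2$ for $\Lie{sp}(2)$ and $q=2,3,4$ for $\g_2$.

By the scaling argument of \cite{BF}, a signature which occurs in $M(0)$ occurs in every $M(s)$. We therefore look for new twistor lines in the twistor space of the nilpotent cone itself. Given a chain of nilpotent orbits, we glue Kronheimer's twistor lines in the slices between consecutive orbits, placed at widely separated scales, and we show that the signatures add (Theorem \ref{thm:gluing}). In a slice between two \emph{even} orbits, the sign of the metric can be reversed without changing the real structure. Each step of a chain of even orbits can thus be given either sign, and for most groups this already yields every signature. The remaining groups require twisted real structures or some explicit lines. In rank two we use twistor lines of the Springer resolution, which we deform by resolving the twistor space over small discs in $\PP^1$ only.

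\section{Twistor lines in nilpotent orbits}

In this section we set up the gluing construction and explain how to pass from the nilpotent cone to its deformations. We take $G$ to be of adjoint type, and a bar denotes the conjugation of $\g^\C$ or $G^\C$ with respect to the compact form. We use \cite{CM,Slo} for standard facts about nilpotent orbits, Slodowy slices and the simultaneous resolution.

\subsection{Real sections and their index}\label{sec:index}

Let $\Gamma$ be the group of transformations of $\C^2\setminus\{0\}$ generated by $\C^\ast$ and $\jj(z_0,z_1)=(-\bar z_1,\bar z_0)$. A \emph{$\Gamma$--manifold} is a complex manifold $X$ with an action of $\Gamma$ in which $\C^\ast$ acts holomorphically and $\jj$ antiholomorphically. It defines a bundle $((\C^2\setminus\{0\})\times X)/\C^\ast\to\PP^1$ with a real structure. The real sections of this bundle, which we call \emph{real sections of $X$}, are the $\Gamma$--equivariant holomorphic maps $m\colon\C^2\setminus\{0\}\to X$. We often restrict them to $z=(1,\zeta)$.

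Suppose that $X$ has dimension $2d$ and carries a holomorphic symplectic form with $t^\ast\omega=t^2\omega$ and $\jj^\ast\omega=\bar\omega$. Let $N$ be the normal bundle of a real section $m$. The space $E=H^0(\PP^1;N(-1))$ consists of the holomorphic vector fields $v$ along $m$ with $v(tz)=t^{-1}t_\ast v(z)$. For $v,v'\in E$ the function $\omega(v,v')$ is constant, and
\[
(Jv)(z)=\jj_\ast v(\jj^{-1}z),\qquad H(v,v')=\omega(v,Jv')
\]
define a quaternionic structure and a Hermitian form on $E$.

We call $m$ a \emph{twistor line} if $N(-1)$ is trivial. By \cite[Theorem 3.3]{HKLR}, twistor lines form a pseudo-hyperk\"ahler manifold, on which evaluation at any $z$ is a local diffeomorphism to $X$. With a suitable normalisation, its metric has signature $(4p,4q)$ at $m$ when $H$ has signature $(2p,2q)$. We call $q$ the \emph{index} of $m$.

We shall deform real sections by Kodaira's stability theorem \cite{Kod}, in the following form. Let $\mathcal Z\to\PP^1\times\C$ be a holomorphic submersion with a real structure covering the antipodal map and $\eps\mapsto\bar\eps$. Let $m$ be a real section over $\eps=0$ with $H^1(\PP^1;N)=0$. Near $m$ the space of sections is smooth and submerses onto the $\eps$--line, so its real locus submerses onto $\R$. Hence $m$ extends to a real analytic family of real sections $m_\eps$, for small real $\eps$.

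\subsection{Framed twistor lines}

\subsubsection{Slices}
A homomorphism $\rho\colon\mathrm{SU}(2)\to G$, extended to the complexifications, gives an $\Lie{sl}_2$--triple $(e,h,f)$ with $\bar e=-f$. Let $\g_l\subset\g^\C$ be the eigenspaces of $\operatorname{ad}h$, let $\Orb$ be the orbit of $e$, of dimension $2n_\rho$, and let $S=e+\ker\operatorname{ad}f$ be the Slodowy slice. The centraliser of $e$ in $G^\C$ is $C\ltimes U$, where $C$ is the centraliser of $\rho$ and $U\subset\exp\g_{>0}$. The orbit is \emph{even} if $\rho(-1)=1$.

A \emph{marked orbit} is a pair $\oo=(\rho,u)$, where $u\in G$ commutes with $\rho$ and $u^2=1$. We put $w=\rho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)u$. The formulas
\[
t\cdot y=t^2\Ad(t^{-h})y,\qquad \jj\cdot y=\Ad(w^{-1})\bar y
\]
define an action of $\Gamma$ on $S$ which fixes $e$. The weights of $\C^\ast$ are all at least $2$.

Let $\oo'$ be a second marked orbit, whose data we denote with primes, and suppose that $\Orb$ lies in the closure of $\Orb'$. Then $X(\oo,\oo')=S\cap\Orb'$ is a $\Gamma$--manifold of dimension $2(n_{\rho'}-n_\rho)$. It is symplectic for the restriction of the Kirillov--Kostant form $\omega_y([a,y],[b,y])=\langle y,[a,b]\rangle$, where $\langle\,,\rangle$ is a real multiple of the Killing form. Let $\widehat X(\oo,\oo')$ be its preimage under the principal $C'$--bundle $G^\C/U'\to\Orb'$. The action of $\Gamma$ lifts to $\widehat X(\oo,\oo')$ by
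\begin{equation}\label{eq:action}
t\cdot g=t^{-h}g\,t^{h'},\qquad \jj\cdot g=w^{-1}\bar g\,w'.
\end{equation}

\begin{definition}
A twistor line of $X(\oo,\oo')$ is \emph{framed} if it lifts to a real section of $\widehat X(\oo,\oo')$. We denote by $I(\oo,\oo')$ the set of indices of framed twistor lines. When $\rho$ and $u$ are trivial, so that $X(\oo,\oo')=\Orb'$, we write $I(\oo')$.
\end{definition}

These sets depend only on the conjugacy classes of the marked orbits, and we write $\Orb$ in place of $(\rho,1)$. For the regular orbit $\Orb_{reg}$ the group $C$ is trivial, so every twistor line is framed. In particular, $I_{reg}:=I(\Orb_{reg})$ is the set of indices which occur in $M(0)$.

\begin{lemma}\label{lem:reflection}
For $\oo=(\rho,u)$ put $\oo_-=(\rho,u\rho(-1))$. If $q\in I(\oo,\oo')$, then $n_{\rho'}-n_\rho-q\in I(\oo_-,\oo'_-)$.
\end{lemma}
\begin{proof}
Passing to $(\oo_-,\oo'_-)$ replaces the action of $\jj$ in \eqref{eq:action} by that of $-\jj$. Since $i\jj=-\jj i$, the action of $i\in\C^\ast$ is an isomorphism of $\Gamma$--manifolds $\widehat X(\oo,\oo')\to\widehat X(\oo_-,\oo'_-)$. The induced map of $S\cap\Orb'$ changes the sign of $\omega$.
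\end{proof}

\subsubsection{Kronheimer's lines}
A triple in $\g\otimes\R^3$ is the same as a quadratic map $A\colon\C^2\to\g^\C$ with $A(\jj z)=\overline{A(z)}$. Write $A(z,z')$ for its polarisation, and let $\gamma=(z,z')$ denote a matrix in $\mathrm{SL}(2,\C)$ with columns $z,z'$. Then Nahm's equations read $\dot A(z)=[A(z,z'),A(z)]$. One solution is $A_\rho/t$, where $A_\rho(z)=\Ad(\rho(\gamma))e$.

Let $\mathcal M(\rho,\rho')$ be the space of solutions on $(0,\infty)$ such that $tA\to A_\rho$ as $t\to0$ and $tA\to\Ad(g_\infty)A_{\rho'}$ as $t\to\infty$, for some $g_\infty\in G$. We recall the results of Kronheimer \cite{Kr} on this space.

The first is a normal form. The equation $\dot gg^{-1}=A(z,z')$ has $G^\C$--valued solutions $g,g'$ with
\begin{equation}\label{eq:normal}
\begin{aligned}
g(t)\,t^{h/2}&\to\rho(\gamma)&&(t\to0),&\qquad y:=\Ad(g^{-1})A(z)&\in S,\\
g'(t)\,t^{h'/2}&\to g_\infty\rho'(\gamma)&&(t\to\infty),&\qquad \Ad(g'^{-1})A(z)&=e'.
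\end{aligned}
\end{equation}
Here $y$ is independent of $t$, $g$ is unique, and $g'$ is unique up to right multiplication by $U'$. The construction applies to all $\gamma\in\mathrm{SL}(2,\C)$ and is holomorphic in $\gamma$. Indeed, $tA$ converges at a power rate at both ends, so successive approximation gives solutions with the stated limits, locally holomorphic in $\gamma$. They conjugate $A(z)$ into $e+\g_{\leq1}$ and $e'+\g'_{\geq3}$ respectively. One then uses the isomorphisms $\exp(\g_{<0})\times S\simeq e+\g_{\leq1}$ and $\exp(\g'_{>0})/U'\simeq e'+\g'_{\geq3}$.

The second is that, for $\gamma=1$, the map $A\mapsto y$ is a diffeomorphism $\mathcal M(\rho,\rho')\to S\cap\Orb'$ \cite[Theorem 1]{Kr}. Moreover the $L^2$--metric on $\mathcal M(\rho,\rho')$ is hyperk\"ahler, and the isometries $A\mapsto\Ad(\rho(\gamma))^{-1}A(\gamma\,\cdot\,)$, $\gamma\in\mathrm{SU}(2)$, rotate its complex structures. The diffeomorphism identifies one of its complex symplectic forms with $\omega$, up to a real constant independent of $\rho$ and $\rho'$; see also \cite{Bie,Biq,Kov}. We fix the sign of $\langle\,,\rangle$ so that these metrics have index $0$. The opposite choice exchanges $p$ and $q$ and does not affect our theorems.

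If $\rho$ commutes with $u$, let $2n^u_\rho$ be the dimension of the orbit of $e$ in the fixed subalgebra $(\g^u)^\C$.

\begin{prop}\label{prop:Kronheimer}
Let $\oo=(\rho,u)$ and $\oo'=(\rho',u)$, and suppose that $e$ lies in the closure of the orbit of $e'$ in $(\g^u)^\C$. Then
\[
(n_{\rho'}-n_\rho)-(n^u_{\rho'}-n^u_\rho)\in I(\oo,\oo').
\]
In particular $0\in I(\Orb,\Orb')$ whenever $\Orb$ lies in the closure of $\Orb'$.
\end{prop}
\begin{proof}
Suppose first that $u=1$. For $A\in\mathcal M(\rho,\rho')$ put $\hat y=g^{-1}g'U'$, which is a lift of $y$. The uniqueness in \eqref{eq:normal} shows how $(g,g')$ changes with $\gamma$:
\[
\begin{array}{lcl}
(z,z'+cz)&\text{gives}&(g\exp(cty),\ g'\exp(cte')),\\
(\lambda z,\lambda^{-1}z')&\text{gives}&(g\lambda^{h},\ g'\lambda^{h'}),\\
(\jj z,\jj z')&\text{gives}&(\bar gw,\ \bar g'w').
\end{array}
\]
In the first line we used that $t\Ad(t^{-h/2})y\to e$ as $t\to0$. Thus $\hat y$ depends only on $z$, and it is a real section of $\widehat X(\oo,\oo')$. Since $\mathrm{SU}(2)$ rotates the complex structures, the map $(A,z)\mapsto y(z)$ identifies the twistor space of $\mathcal M(\rho,\rho')$ with the bundle defined by $X(\oo,\oo')$. Hence $y$ is a framed twistor line of index $0$.

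For general $u$, Kronheimer's theorem for $\g^u$ allows us to take $A$ with values in $\g^u$, and $g,g'$ commuting with $u$. Then $\hat y$ is also real for the action twisted by $u$. The twist replaces $H(v,v')$ by $H(v,\Ad(u)v')$. This form is positive definite on the $+1$--eigenspace of $u$, which has dimension $2(n^u_{\rho'}-n^u_\rho)$, and negative definite on the $-1$--eigenspace.
\end{proof}

For trivial $\rho$, the solution $A_{\rho'}/(t+1)$ shows that $A_{\rho'}$ is a twistor line of $\Orb'$ of index $0$.

\subsection{The gluing construction}

\begin{theorem}\label{thm:gluing}
For marked orbits with $\Orb$ in the closure of $\Orb'$ we have
\[
I(\oo)+I(\oo,\oo')\subset I(\oo').
\]
\end{theorem}

The idea is to degenerate $\Orb'$ to a bundle over $\Orb$ with fibre $S\cap\Orb'$, by rescaling the transverse directions with the $\C^\ast$--action of $S$. This is a weighted deformation to the normal cone, \emph{cf.} \cite{LM}. The next lemma shows that it is well defined.

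\begin{lemma}\label{lem:transition}
Let $a(x,y)\in G^\C$ be holomorphic in a parameter $x$ and in $y\in S$ near $e$, and suppose that $\Ad(a(x,y))y\in S$. Then $a(x,e)\in C\ltimes U$. The function $\eps^{h}a(x,\eps\cdot y)\eps^{-h}$ of $(x,y,\eps)$ extends holomorphically to $\eps=0$, for all $y\in S$, and its value there is the $C$--component $c(x)$ of $a(x,e)$.
\end{lemma}
\begin{proof}
Consider the affine variety $W=\{(a,y)\in G^\C\times S\mid\Ad(a)y\in S\}$, with the action $t\cdot(a,y)=(t^{-h}at^h,t\cdot y)$. As $S$ is transverse to the adjoint orbits, $W\to S$ is a submersion. As $S\cap\Orb=\{e\}$, its fibre over $e$ is $C\ltimes U$. The ideal of this fibre is therefore generated by homogeneous linear coordinates $y_i$ on $S$ centred at $e$.

For a point $P$ of this fibre, $t^{-1}\cdot P$ converges to the $C$--component of $P$ as $t\to0$. So every homogeneous function of positive weight vanishes on the fibre and lies in the ideal of the $y_i$. By induction on the weight, $\C[W]$ is generated by the $y_i$ and by homogeneous functions of weight at most $0$.

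Evaluate these generators at $\eps^{-1}\cdot P_\eps$, where $P_\eps=(a(x,\eps\cdot y),\eps\cdot y)$. The $y_i$ are independent of $\eps$. A function $F$ of weight $-l\leq0$ gives $\eps^lF(P_\eps)$, which is holomorphic at $\eps=0$. Its value there is $0$ if $l>0$ and $F(c(x),e)$ if $l=0$. In both cases this equals $F(c(x),y)$, because $t\cdot(c(x),y)\to(c(x),e)$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Write $X=X(\oo,\oo')$ and $\widehat X=\widehat X(\oo,\oo')$. Let $m$ and $y$ be framed twistor lines of $\Orb$ and of $X$, with lifts $\hat m$, $\hat y$ and Hermitian forms $H_m$, $H_y$.

\emph{The degeneration.} Let $\kappa\colon V\to G^\C$ be a holomorphic section of $G^\C\to\Orb$ over a small open set. The map $(x,\eta)\mapsto\Ad(\kappa(x))\eta$ is a biholomorphism from a neighbourhood $\Omega$ of $V\times\{e\}$ in $V\times S$ onto an open subset of $\g^\C$. Consider the set
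\[
\mathcal X=\big(G^\C/U'\times\C^\ast\big)\sqcup\mathcal X_0,\qquad \mathcal X_0=(G^\C/U)\times_C\widehat X .
\]
For $\hat\eta\in\widehat X$ lying over $\eta\in S$, and $(x,\eps\cdot\eta)\in\Omega$ (where $0\cdot\eta=e$), define a chart of $\mathcal X$ by
\[
(x,\hat\eta,\eps)\longmapsto
\begin{cases}
\big(\kappa(x)\,(\eps\cdot\hat\eta),\,\eps\big)&\text{if }\eps\neq0,\\
[\kappa(x),\hat\eta]&\text{if }\eps=0.
\end{cases}
\]
Given a second section $\kappa_1$, write $\Ad(\kappa(x))\eta=\Ad(\kappa_1(x_1))\eta_1$ and put $a(x,\eta)=\kappa_1(x_1)^{-1}\kappa(x)$. The transition map between the two charts is
\[
(x,\hat\eta,\eps)\longmapsto\big(x_1(x,\eps\cdot\eta),\ \eps^{h}a(x,\eps\cdot\eta)\eps^{-h}\hat\eta,\ \eps\big).
\]
By Lemma \ref{lem:transition} it is holomorphic across $\eps=0$, where it is the transition map of $\mathcal X_0$. Hence $\mathcal X$ is a complex manifold which submerses onto the $\eps$--line. It is Hausdorff, since it maps continuously to $\g^\C\times\C$ and two points of $\mathcal X_0$ with the same image lie in a common chart.

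Let $\Gamma$ act on $G^\C$ by $t\cdot g=gt^h$ and $\jj\cdot g=\bar gw$. Multiplication $G^\C\times\widehat X\to G^\C/U'$ is then equivariant. So $\Gamma$ permutes our charts and acts on $\mathcal X$, with $\C^\ast$ fixing $\eps$ and $\jj$ conjugating it. The quotient $\mathcal X/C'$ is a degeneration of $\Orb'$, with charts in $V\times X\times\C$.

\emph{The twistor lines.} The pair $[\hat m,\hat y]$ is a real section of $\mathcal X_0$. The normal bundle of its image in $\mathcal X_0/C'$ is an extension of the normal bundle of $m$ by that of $y$, and so is a sum of copies of $\OO(1)$. Its normal bundle in $\mathcal X_0$ is a further extension by a trivial bundle, and therefore has $H^1=0$. Thus $[\hat m,\hat y]$ deforms to real sections for small real $\eps$. For $\eps\neq0$ these project to framed twistor lines $m_\eps$ of $\Orb'$.

\emph{The index.} Fix $z$, and choose $\kappa$ with $\kappa(m(z))U=\hat m(z)$. In the corresponding chart, evaluation at $z$ identifies the space $E$ of $m_\eps$ with a tangent space $TV\oplus TX$. We call the two summands horizontal and vertical. The quaternionic structures $J_\eps$ are continuous at $\eps=0$. The limit $J_0$ preserves the vertical space, and it induces the quaternionic structure of $y$ there and that of $m$ on the quotient.

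The pull-back of the Kirillov--Kostant form by $(g,\eta)\mapsto\Ad(g)\eta$ is $\omega_X-d\langle\eta,g^{-1}dg\rangle$. In our chart it becomes
\[
\omega_\eps=\omega_{\Orb}+\eps^2\omega_X-d\langle\eps\cdot\eta-e,\kappa^{-1}d\kappa\rangle .
\]
The last term is $O(\eps^2)$, because the weights on $S$ are at least $2$, and it vanishes on pairs of vertical vectors. Consequently, if $v$ is vertical, then $H_\eps(v,v')=\omega_\eps(v,J_\eps v')$ is $O(\eps^2)$ for every $v'$, and it equals $\eps^2H_y(v,v')+o(\eps^2)$ for vertical $v'$. As $H_\eps$ is Hermitian,
\[
H_\eps=\begin{pmatrix}H_m+o(1)&O(\eps^2)\\O(\eps^2)&\eps^2H_y+o(\eps^2)\end{pmatrix}.
\]
After rescaling the vertical vectors by $\eps^{-1}$, this converges to $H_m\oplus H_y$. Hence for small $\eps\neq0$ the index of $m_\eps$ is the sum of the indices of $m$ and $y$.
\end{proof}

\subsection{From the cone to its deformations}

Let $\Nt$ be the Springer resolution, whose points are pairs $(x,\Lie b)$ with $\Lie b$ a Borel subalgebra and $x\in[\Lie b,\Lie b]$. It is the cotangent bundle of the flag variety, and it contains $\Orb_{reg}$ as a dense open symplectic submanifold. It is a $\Gamma$--manifold with $t\cdot(x,\Lie b)=(t^2x,\Lie b)$ and $\jj\cdot(x,\Lie b)=(\bar x,\bar{\Lie b})$.

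Case (i) below is the argument of \cite[\S2]{BF}. Simultaneous resolutions have been used in twistor constructions since \cite{Hit}, see also \cite{Kot}, for sections $s$ which lift globally to the Cartan subalgebra. We need only local lifts.

\begin{prop}\label{prop:transfer}
Let $m$ be a twistor line of $\Nt$ of index $q$. Then $M(s)$ has a point of index $q$ in each of the following cases:
\begin{enumerate}
\item[(i)] $m$ takes values in $\Orb_{reg}$ and $s$ is arbitrary;
\item[(ii)] $\Delta(s)\neq0$;
\item[(iii)] $\g=\Lie{su}(3)$ and $s\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $s_\eps=(\eps^{d_i}s_i)$. For $\eps>0$, multiplication by $\eps$ is a homothety $M(s)\to M(s_\eps)$, so it suffices to treat $s_\eps$ for small $\eps>0$. Let $\mathcal Z^\circ$ be the set of $(\zeta,\eps,x)$ with $x\in\g^\C\otimes\OO(2)_\zeta$ regular and $\pi(x)=s_\eps(\zeta)$. Since $\pi$ is a submersion at regular elements \cite{Kos}, so is $\mathcal Z^\circ\to\PP^1\times\C$. In case (i), $m$ is a section over $\eps=0$. It deforms as in \S\ref{sec:index}, and its normal bundle and index are unchanged for small $\eps$.

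In case (ii), move $m$ slightly so that it meets $\Orb_{reg}$. It then leaves $\Orb_{reg}$ over finitely many antipodal pairs of points of $\PP^1$. Precomposing $m$ with an element of $\mathrm{SU}(2)$, we may assume that none of these is a zero of $\Delta(s)$. Let $D$ be a union of small disjoint discs around them, invariant under the antipodal map and free of zeros of $\Delta(s)$.

Let $\tilde\g=\{(x,\Lie b)\mid x\in\Lie b\}\to\Lie t=\Lie b/[\Lie b,\Lie b]$ be Grothendieck's simultaneous resolution. It is a submersion with symplectic fibres, compatible with conjugation, and its central fibre is $\Nt$. Choose a holomorphic lift $\xi$ of $s$ to $\Lie t\otimes\OO(2)$ on one disc of each antipodal pair, and extend it to $D$ by the real structure. Let $\mathcal Z_D\to D\times\C$ be the pull-back by $\eps\xi$ of the $\OO(2)$--twist of $\tilde\g$.

Over regular elements, $\tilde\g$ is the fibre product of $\g^\C$ and $\Lie t$ over $\C^r$. So the open subset of $\mathcal Z_D$ where $x$ is regular is identified with $\mathcal Z^\circ|_D$, and we can glue the two spaces along it. The result is a complex manifold which submerses onto $\PP^1\times\C$, with a real structure and a fibrewise symplectic form. It contains $m$, which deforms as before. For $\eps\neq0$ the element $\eps\xi$ is regular, and hence so is $x$ at every point of $\mathcal Z_D$. The deformed line therefore belongs to $M(s_\eps)$.

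In case (iii) we may assume that $\Delta(s)=0$. In a basis adapted to $\Lie b$, the complement of $\Orb_{reg}$ in $\Nt$ is the union of the divisors $x_{12}=0$ and $x_{23}=0$. Their intersection has complex codimension two, so a generic twistor line near $m$ misses it. Repeat the construction with $D$ free of zeros of $s$, and so small that one of $x_{12},x_{23}$ has no zero along $m$ on each closed disc. Over $D$ the eigenvalues determined by $s$ are $a,a,-2a$, with $a$ holomorphic and nowhere zero. Take $\xi=(a,a,-2a)$ if $x_{12}\neq0$, and $\xi=(-2a,a,a)$ if $x_{23}\neq0$. For small $\eps\neq0$ the matrix $x-\eps a$ has rank two along the deformed line, so $x$ is regular. Regularity on the antipodal disc follows from reality.
\end{proof}

\section{Examples and applications}

We first construct two kinds of explicit twistor lines, and then prove the main theorems. Intervals $[a,b]$ are intervals of integers.

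\subsection{Tridiagonal matrices}

The axially symmetric ansatz which reduces Nahm's equations to the Toda lattice gives real sections whose index can be computed directly. Let $Y$ be a real nilpotent tridiagonal $k\times k$ matrix with $Y_{ii}=a_i$, $Y_{i,i+1}=1$ and $Y_{i+1,i}=-c_i<0$. For $1\leq l<k$ define a matrix $Q_l$, with indices $l\leq\alpha,\beta<k$, by
\begin{equation}\label{eq:Q}
Q_l(\alpha,\beta)=\sum_{i=1}^{k-l}c_i\cdots c_{i+l-1}\,(Y^\alpha)_{i,i+l}\,\big((Y^\beta)_{i,i+l-1}-(Y^\beta)_{i+1,i+l}\big).
\end{equation}

\begin{lemma}\label{lem:Toda}
The matrices $Q_l$ are symmetric. If they are all nondegenerate and have $q$ negative eigenvalues in total, then $q\in I_{reg}$ for $\Lie{su}(k)$. If $k=2r$, $a_{k+1-i}=-a_i$ and $c_{k-i}=c_i$, the same holds for $\Lie{sp}(r)$ with $\alpha,\beta$ restricted to odd values.
\end{lemma}
\begin{proof}
A positive diagonal matrix conjugates $Y$ to $y=R+D-R^{T}$, where $D=\operatorname{diag}(a_i)$ and $R$ has entries $\sqrt{c_i}$ just above the diagonal. For $\zeta\neq0$ the matrix $A(\zeta)=R+\zeta D-\zeta^2R^T$ is diagonally conjugate to $\zeta y$, and $R$ is regular. So $A$ is a real section of $\Orb_{reg}$.

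Write $x_l$ for the $l$-th diagonal of a matrix $x$, and put
\[
v_{l,\alpha}(\zeta)=[R,(y^\alpha)_{l-1}]+\zeta\,[R^T,(y^\alpha)_l],\qquad 1\leq l\leq\alpha<k.
\]
As $y^\alpha$ commutes with $y$, we have $v_{l,\alpha}(1)=[(y^\alpha)_{\geq l},y]$. Conjugating by diagonal matrices, we see that $v_{l,\alpha}$ is tangent to the orbit for all $\zeta$, and so belongs to $E$. Evaluation at $\zeta=1$ gives $\omega(v_{l,\alpha},v)=-\tr\big((y^\alpha)_{\geq l}\,v(1)\big)$, up to a fixed real factor. Moreover $J(v_0+\zeta v_1)=v_1^\ast-\zeta v_0^\ast$.

Comparing diagonals, we find that $\omega(v_{l,\alpha},v_{l',\beta})=0$ always, and that $H(v_{l,\alpha},v_{l',\beta})=0$ for $l'<l$, hence for $l'\neq l$. Finally
\[
H(v_{l,\alpha},v_{l,\beta})=-\tr\big((y^\alpha)_l\,[R,(y^\beta)_{l-1}]^T\big)=Q_l(\alpha,\beta).
\]
Thus the Gram matrix of the $2n$ sections $v_{l,\alpha},Jv_{l,\alpha}$ consists of two copies of $\bigoplus_lQ_l$. If it is nondegenerate, these sections trivialise $N(-1)$, because their symplectic products are constant. Then $A$ is a twistor line of index $q$ or $n-q$, and both belong to $I_{reg}$ by Lemma \ref{lem:reflection}. In the symplectic case $R$, $R^T$, $D$ and the diagonals of the odd powers of $y$ lie in $\Lie{sp}(r)^\C$, and the proof is the same.
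\end{proof}

The four matrices below are nilpotent. The table gives the signs of the leading principal minors of $Q_1,Q_2,\dots$, computed from \eqref{eq:Q}, and the value of $q$ which follows by Jacobi's rule.
\begin{equation}\label{eq:table}
{\footnotesize
\begin{array}{c|c|c|l|c}
\g&(a_i)&(c_i)&\text{minors}&q\\\hline
\Lie{su}(4)&4,-6,1,1&64/3,\,8/3,\,3&({+}{-}{+})({+}{-})({+})&3\\
\Lie{su}(5)&2,-8,9,3,-6&16,54,9,18&({-}{-}{-}{-})({-}{+}{+})({-}{-})({+})&4\\
\Lie{su}(5)&-2,2,2,2,-4&5,\,1/5,\,4/5,\,10&({+}{-}{-}{+})({+}{-}{+})({+}{-})({+})&5\\
\Lie{sp}(3)&4,20,-15,15,-20,-4&64,216,81,216,64&({+}{-}{+})({+}{-})({+}{-})({+})({+})&4
\end{array}}
\end{equation}
For instance, in the first row
\[
Q_1=\frac83\begin{pmatrix}73&-125&292\\-125&188&-480\\292&-480&1088\end{pmatrix},\qquad
Q_2=\frac83\begin{pmatrix}43&20\\20&-80\end{pmatrix},\qquad Q_3=512.
\]

\subsection{A slice in $\Lie{su}(k)$ for odd $k$}

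When $k$ is odd, the subregular orbit of $\Lie{su}(k)^\C$ is not even. The following lemma provides a substitute.

\begin{lemma}\label{lem:odd}
Let $k\geq5$ be odd and let $\Orb$ be the orbit with partition $(k-2,1,1)$. Then $I(\Orb,\Orb_{reg})=[0,3]$.
\end{lemma}
\begin{proof}
Both orbits are even. By Proposition \ref{prop:Kronheimer} and Lemma \ref{lem:reflection}, it suffices to find one indefinite twistor line of $S\cap\Orb_{reg}$.

Take $e$ and $h$ to be real matrices, and let $v_\pm$ be real highest and lowest weight vectors of $\C^{k-2}$. An element of $S$ has the form
\[
y=\begin{pmatrix}e+F&v_-\xi\\x\,v_+^\ast&B\end{pmatrix},
\]
where $F$ is a polynomial in $f$, $B$ is a $2\times2$ matrix, $x$ is a column and $\xi$ is a row. Let $P$ and $\chi$ be the characteristic polynomials of $e+F$ and $B$. The corner entry $v_+^\ast\adj(\eta-e-F)v_-$ is a nonzero real constant, which we normalise to $-1$. Then
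\[
\det(\eta-y)=P(\eta)\chi(\eta)+\xi\adj(\eta-B)x .
\]
The coefficients of $P$ are coordinates for $F$. So the nilpotent elements of $S$ are the solutions $(B,x,\xi)$ of
\begin{equation}\label{eq:slice}
\eta^k\equiv\xi\adj(\eta-B)x\pmod\chi .
\end{equation}
Such an element is regular if $x$ is cyclic for $B$. The weights of $B,x,\xi$ are $2,k-1,k-1$, and $\jj\cdot(B,x,\xi)=(-B^\ast,\nu^{-1}\xi^\ast,\nu x^\ast)$ for a real constant $\nu\neq0$.

\emph{A family of real sections.} Put $\theta_0=\pi/k$ if $\nu<0$ and $\theta_0=2\pi/k$ if $\nu>0$. In both cases $\theta_0<\pi/2$. For $\theta$ slightly larger than $\theta_0$, the number $\sigma=\sin k\theta/\sin\theta$ is small and has the sign of $\nu$. Given $R>0$, choose $a,d\in\R$ and $b,\lambda\in\C$ with
\[
a=R\frac{\sin(k-1)\theta}{\sin k\theta},\qquad d=R\frac{\sin(k+1)\theta}{\sin k\theta},\qquad |b|=\frac{R}{|\sigma|},\qquad \nu|\lambda|^2=\sigma R^{k-1},
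\]
and set
\[
B=\begin{pmatrix}a\zeta&b\\-\bar b\zeta^2&d\zeta\end{pmatrix},\qquad x=\begin{pmatrix}0\\\lambda\end{pmatrix},\qquad\xi=(0,\ \nu\bar\lambda\zeta^{k-1}).
\]
The roots of $\chi$ are $Re^{\pm i\theta}\zeta$, and $\xi\adj(\eta-B)x=\sigma(R\zeta)^{k-1}(\eta-a\zeta)$. So \eqref{eq:slice} holds, and we have a four-dimensional family of real sections of $S\cap\Orb_{reg}$.

\emph{The normal bundle.} Since $N(-1)$ has degree zero, it is enough to show that $H^0(N(-2))=0$. We may take $R=1$ and $b,\lambda$ real. A section of $N(-2)$ consists of a constant matrix $\dot B$ and polynomials $\dot x,\dot\xi$ in $\zeta$ of degree at most $k-3$ such that, modulo $\chi$,
\begin{multline*}
P\big(b\zeta^2\dot B_{12}-b\dot B_{21}-(\eta-d\zeta)\dot B_{11}-(\eta-a\zeta)\dot B_{22}\big)-\sigma\zeta^{k-1}\dot B_{11}\\
+\lambda\big(b\dot\xi_1+(\eta-a\zeta)\dot\xi_2\big)+\nu\lambda\zeta^{k-1}\big((\eta-a\zeta)\dot x_2-b\zeta^2\dot x_1\big)\equiv0 .
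\end{multline*}
Split this equation by total degree in $(\eta,\zeta)$. Each degree involves at most two unknown coefficients, multiplied by real polynomials. So it suffices to show that the values of these polynomials at $\zeta=1$, $\eta=\eta_0:=e^{i\theta}$ are linearly independent over $\R$. At this point
\[
\eta_0-a=\frac{\eta_0^k}{\sigma},\qquad\eta_0-d=-\frac{\eta_0^{-k}}{\sigma},\qquad P=\frac{k\eta_0^{k-1}-\sigma}{2i\sin\theta}.
\]
In degrees other than $k-2,k-1,k$, the values are nonzero real multiples of $1$ and of $\eta_0-a$. In degrees $k-2$ and $k$, their ratio is a nonzero real multiple of $P\eta_0^{-k}$, whose imaginary part tends to $-\frac k2\cot\theta_0\neq0$ as $\theta\to\theta_0$. In degree $k-1$ the ratio is $-\eta_0^{-2k}+\sigma^2/(P\eta_0^k)$, with imaginary part $2\sigma\sin\theta\cos k\theta+O(\sigma^2)\neq0$. Hence our sections are twistor lines for $\theta$ close to $\theta_0$.

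\emph{The signature.} The diagonal torus of $\mathrm U(2)$ acts on the manifold of twistor lines and preserves our family. Its fibrewise moment map is proportional to the diagonal of $B$. So its moment map for the K\"ahler form at $\zeta=0$ is proportional to $(a,d)$. Evaluation at $\zeta=0$ identifies the family locally with an orbit of the complexified torus, whose noncompact directions act by translating $\ell_1=\log|b\lambda|$ and $\ell_2=\log|\lambda|$. Therefore the Gram matrix of the two Killing fields is a nonzero real multiple of the Jacobian matrix $\partial(a,d)/\partial(\ell_1,\ell_2)$. We compute
\[
\det\frac{\partial(a,d)}{\partial(\log R,\theta)}=R^2\,\frac{\sin2k\theta-k\sin2\theta}{\sin^2k\theta},\qquad
\det\frac{\partial(\ell_1,\ell_2)}{\partial(\log R,\theta)}=\frac k2\,(k\cot k\theta-\cot\theta).
\]
For $\theta$ slightly larger than $\theta_0$, the first determinant is negative and the second is positive. Thus the Gram matrix has negative determinant, and the metric is indefinite.
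\end{proof}

\subsection{Groups of rank different from two}

By Proposition \ref{prop:transfer}(i), the first statement of Theorem \ref{thm:A} is a consequence of the following.

\begin{theorem}\label{thm:cone}
If the rank of $\g$ is not two, then $I_{reg}=[0,n]$.
\end{theorem}

The set $I_{reg}$ contains $0$ and is invariant under $q\mapsto n-q$, by Lemma \ref{lem:reflection}. This settles $\Lie{su}(2)$, and in general it leaves the integers $q\leq n/2$. The dimensions, weighted Dynkin diagrams and closure relations used below are in \cite{CM} and \cite[Chapter 13]{Car}.

\subsubsection{Chains of even orbits}\label{sec:chains}
Put $b(\Orb)=n-\frac12\dim\Orb$. Call an even orbit \emph{full} if
\[
I(\Orb)+[0,b(\Orb)]\subset I_{reg}.
\]
Since $0\in I(\Orb)$, this implies $[0,b(\Orb)]\subset I_{reg}$. The regular orbit is full. So is the orbit of Lemma \ref{lem:odd}, by Theorem \ref{thm:gluing}.

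\begin{lemma}\label{lem:full}
Let $\Orb$ be an even orbit in the closure of a full orbit $\Orb'$. If $b(\Orb)\leq2b(\Orb')+1$, then $\Orb$ is full.
\end{lemma}
\begin{proof}
Write $b=b(\Orb)$ and $b'=b(\Orb')$. By Proposition \ref{prop:Kronheimer} and Lemma \ref{lem:reflection}, $I(\Orb,\Orb')$ contains $0$ and $b-b'$. By Theorem \ref{thm:gluing}, $I_{reg}$ contains $I(\Orb)+\{0,b-b'\}+[0,b']$. This is $I(\Orb)+[0,b]$, because $b-b'\leq b'+1$.
\end{proof}

Each row below is a decreasing chain of even orbits, with the value of $b$ in brackets. By Lemma \ref{lem:full} all of these orbits are full.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{0.72\textwidth}}
$\Lie{su}(k)$, $k\geq8$ even&$(k)\,[0]$, $(k-1,1)\,[1]$, $(k-3,3)\,[3]$, $(k-3,1^3)\,[6]$, $(k-5,3,1^2)\,[8]$, $(k-5,1^5)\,[15]$, $(k-7,1^7)\,[28]$, \dots\\
$\Lie{su}(k)$, $k\geq7$ odd&$(k-2,1^2)\,[3]$, $(k-4,3,1)\,[5]$, $(k-4,1^4)\,[10]$, $(k-6,1^6)\,[21]$, \dots\\
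$\Lie{so}(k)$, $k\geq7$ odd&$(k)\,[0]$, $(k-2,1^2)\,[1]$, $(k-4,3,1)\,[2]$, $(k-4,1^4)\,[4]$, $(k-6,1^6)\,[9]$, \dots\\
$\Lie{so}(k)$, $k\geq8$ even&$(k-1,1)\,[0]$, $(k-3,3)\,[1]$, $(k-5,3,1^2)\,[3]$, $(k-5,1^5)\,[6]$, $(k-7,1^7)\,[12]$, \dots\\
$\Lie e_7$&$E_7\,[0]$, $E_7(a_1)\,[1]$, $E_7(a_3)\,[3]$, $E_7(a_5)\,[7]$, $A_4\,[13]$, $2A_2\,[21]$, $(3A_1)''\,[36]$, $0\,[63]$\\
$\Lie e_8$&$E_8\,[0]$, $E_8(a_1)\,[1]$, $E_8(a_3)\,[3]$, $E_8(a_5)\,[6]$, $E_8(b_6)\,[10]$, $E_8(a_7)\,[16]$, $A_4\,[30]$, $2A_2\,[42]$, $A_2\,[63]$, $0\,[120]$\\\hline
$\Lie{su}(4)$&$(4)\,[0]$, $(3,1)\,[1]$, $(2,2)\,[2]$\\
$\Lie{su}(5)$&$(3,1^2)\,[3]$\\
$\Lie{su}(6)$&$(6)\,[0]$, $(5,1)\,[1]$, $(3,3)\,[3]$, $(3,1^3)\,[6]$\\
$\Lie{sp}(r)$, $r\geq2$&$(2r-2l+2,2^{l-1})\,[\binom l2]$ for $l=1,\dots,r$\\
$\Lie e_6$&$E_6\,[0]$, $E_6(a_1)\,[1]$, $E_6(a_3)\,[3]$, $D_4(a_1)\,[7]$, $2A_2\,[12]$\\
$\Lie f_4$&$F_4\,[0]$, $F_4(a_1)\,[1]$, $F_4(a_2)\,[2]$, $F_4(a_3)\,[4]$, $A_2\,[9]$\\
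$\g_2$&$G_2\,[0]$, $G_2(a_1)\,[1]$
\end{tabular}
\end{center}

The first four chains continue through the partitions $(k-l,1^l)$, with $l$ increasing by $2$, until they reach the zero orbit. For these partitions $b=\binom{l+1}2$ in $\Lie{su}(k)$ and $b=\lfloor l^2/4\rfloor$ in $\Lie{so}(k)$, and the step from $l$ to $l+2$ satisfies the hypothesis of Lemma \ref{lem:full} for all $l\geq4$. Thus the zero orbit is full in the first six rows, which proves Theorem \ref{thm:cone} for these algebras. For $\Lie{su}(4)$, $\Lie{su}(5)$ and $\Lie{sp}(3)$, the integers $q\leq n/2$ which the chains miss are supplied by \eqref{eq:table}.

\subsubsection{Twisted chains}
It remains to treat $\Lie{su}(6)$, $\Lie{sp}(r)$ with $r\geq4$, $\Lie e_6$ and $\Lie f_4$. Here we use nontrivial markings.

Let $\rho_1$ be the homomorphism given by the highest root, let $\Lie l\subset\g$ be its centraliser and let $c=\rho_1(-1)$. Then $\g^c=\Lie{su}(2)\oplus\Lie l$.

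\begin{lemma}\label{lem:twisted}
Suppose that $\rho_2$ commutes with $\rho_1$ and that $\rho_2(-1)=1$. Let $2q$ be the dimension of the orbit of $e_2$ in $\Lie l^\C$, and let $\Orb$ be a full orbit whose closure contains $e_1+e_2$. Then $[q,q+b(\Orb)]\subset I_{reg}$.
\end{lemma}
\begin{proof}
Let $\rho=\rho_1\rho_2$, so that $\rho(-1)=c$ and $n^c_\rho-n^c_{\rho_1}=q$. Since $0\in I(\rho_1,1)$, Lemma \ref{lem:reflection} gives $n_{\rho_1}\in I(\rho_1,c)$. Proposition \ref{prop:Kronheimer} and Theorem \ref{thm:gluing} then give $n_\rho-q\in I(\rho,c)$. Applying Lemma \ref{lem:reflection} again, we get $q\in I(\rho,1)$. One more gluing gives $q\in I(\Orb)$.
\end{proof}

We apply the lemma with $e_2$ regular in a Levi subalgebra of type $A_2$. Then $\rho_2$ factors through $\mathrm{SO}(3)$.
\[
{\small\begin{array}{c|c|c|c|c|c}
\g&[\Lie l,\Lie l]&e_2\in\Lie l^\C&e_1+e_2&\Orb&[q,q+b(\Orb)]\\\hline
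\Lie{su}(6)&\Lie{su}(4)&(3,1)&(3,2,1)&(3,3)&[5,8]\\
\Lie{sp}(r)&\Lie{sp}(r-1)&(3^2,1^{2r-8})&(3^2,2,1^{2r-8})&(4,2^{r-2})&[4r-9,\,4r-9+\binom{r-1}2]\\
\Lie e_6&\Lie{su}(6)&(3,1^3)&A_2+A_1&2A_2&[9,21]
\end{array}}
\]
In each case this interval and the one from \S\ref{sec:chains} cover all $q\leq n/2$. For $\Lie{sp}(r)$ with $r\geq4$, this follows from $4r-9\leq\binom r2+1$ and $4r-9+\binom{r-1}2\geq r^2/2$.

For $\Lie f_4$, let $u$ be the nontrivial central element of $\mathrm{Spin}(9)$. It acts by $-1$ on the spin representation $\Lie f_4/\Lie{so}(9)$. Let $\rho_1,\rho_2,\rho_3$ now correspond to the increasing chain of partitions $(3,1^6)$, $(3^2,1^3)$, $(3^3)$ in $\Lie{so}(9)$, for which $n^u_\rho=7,11,12$. The spin representation restricts to $8S^1$, $4S^2+4S^0$ and $2S^3+4S^1$ respectively, where $S^l=\mathrm{Sym}^l\C^2$. Hence $n_\rho=11,15,17$ and $\rho(-1)=u,1,u$.

Start from $0\in I(\rho_1,1)$, and alternate Lemma \ref{lem:reflection} with the gluing of the lines of Proposition \ref{prop:Kronheimer}. We obtain in turn
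\[
11\in I(\rho_1,u),\quad11\in I(\rho_2,u),\quad4\in I(\rho_2,u),\quad5\in I(\rho_3,u),\quad12\in I(\rho_3,1).
\]
The unique orbit of dimension $34$ lies in the closure of the even orbit $F_4(a_3)$, which has dimension $40$. So $I(F_4(a_3))$ contains $12$, and therefore also $20-12=8$. As $F_4(a_3)$ is full, $[8,12]\subset I_{reg}$. We already know that $[0,9]\subset I_{reg}$, and $n=24$. This completes the proof of Theorem \ref{thm:cone}.\qed

\subsection{Groups of rank two}

For $\Lie{su}(3)$, $\Lie{sp}(2)$ and $\g_2$ we have $n=3$, $4$ and $6$. In all three cases $0,n\in I_{reg}$, and in the last two $1,n-1\in I_{reg}$ by \S\ref{sec:chains}. We find the other indices in the Springer resolution.

\begin{lemma}\label{lem:Springer}
The manifold $\Nt$ has twistor lines of indices $1,2$ for $\Lie{su}(3)$, of indices $1,2,3$ for $\Lie{sp}(2)$, and of indices $2,3,4$ for $\g_2$.
\end{lemma}
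\begin{proof}
Let $c$ and $\Lie l$ be as in Lemma \ref{lem:twisted}. Then $\g^\C=\Lie{sl}_2\oplus\Lie l^\C\oplus(\C^2\otimes V)$, and $c$ acts by $-1$ on the last summand. In the three cases $\Lie l=\R,\Lie{su}(2),\Lie{su}(2)$, and $\dim V=2\delta$ with $\delta=1,1,2$.

A line $\ell\subset\C^2$ with stabiliser $\Lie b_\ell\subset\Lie{sl}_2$, together with a Borel subalgebra $\Lie b'\subset\Lie l^\C$, determines the Borel subalgebra $\Lie b_\ell\oplus\Lie b'\oplus(\ell\otimes V)$ of $\g^\C$. This gives a $\Gamma$--equivariant symplectic embedding of the product of the Springer resolutions of $\Lie{sl}_2$ and $\Lie l^\C$ into $\Nt$, onto a component of the fixed set of $c$. In each $\Lie{sl}_2$--factor take one of the standard sections $\pm A_\rho$, whose indices are $0$ and $1$. Along the resulting real section of $\Nt$ we have $\ell=\C z$.

Its normal bundle is the orthogonal sum of the eigenbundles $N_\pm$ of $c$, and $N_+$ is the normal bundle in the product. The projection to the flag variety gives an exact sequence
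\[
0\to\ell\otimes V\otimes\OO(2)\to N_-\to(\C^2/\ell)\otimes V\to0 .
\]
Both outer terms are $\OO(1)^{2\delta}$, so the section is a twistor line. The subbundle is Lagrangian and invariant under the real structure. It therefore gives an $H$--null subspace of half the dimension in $H^0(N_-(-1))$, so $N_-$ contributes $\delta$ to the index. Each $\Lie{sl}_2$--factor contributes $0$ or $1$, as we choose.
\end{proof}

Lemma \ref{lem:Springer} and Proposition \ref{prop:transfer}(i),(ii) complete the proof of Theorem \ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $\Lie{su}(2)$ we have $n=1$, so every component is definite. For every simple $\g$ other than $\Lie{su}(2)$ and $\Lie{su}(3)$ we have shown that $1\in I_{reg}$, so every $M(s)$ has an indefinite component. For $\Lie{su}(3)$ and $s\neq0$, all indices occur by Lemma \ref{lem:Springer} and Proposition \ref{prop:transfer}.

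It remains to show that $M(0)$ has no indefinite point for $\Lie{su}(3)$. By \cite{LS,BK}, the orthogonal projection $\g_2^\C\to\Lie{su}(3)^\C$ restricts to a three-fold unramified covering of $\Orb_{reg}$ by an open subset of the minimal nilpotent orbit of $\g_2^\C$. This covering is $\Gamma$--equivariant, and it is symplectic because it is a moment map.

As $\C^2\setminus\{0\}$ is simply connected, a real section of $\Orb_{reg}$ has three lifts, all $\C^\ast$--equivariant. The real structure acts on these lifts as an involution and so fixes one of them, say $A=A_0+A_1\zeta+A_2\zeta^2$. The compact group $\mathrm G_2$ is transitive on the unit vectors of the minimal orbit. After scaling, we may therefore assume that $A_0=e$ and $A_2=-f$, where $(e,h,f)$ is the triple of the highest root homomorphism $\rho$. Now $A_1$ is tangent to the orbit at both $e$ and $-f$, so it lies in $[\g_2^\C,e]\cap[\g_2^\C,f]=\C h$. Since $A$ is nilpotent, $A_1=\mp h$. Thus $A$ is conjugate to $\pm A_\rho$, and the metric is definite at $A$.
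\end{proof}

\end{document}
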